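# Lipschitz p-summability on the Segre cone: a Dvoretzky–Rogers dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Fernández-Unzueta asserts that a multilinear operator is Lipschitz $p$-summing if and only if the induced map on the cone of elementary tensors is Lipschitz $p$-summing in the sense of Farmer and Johnson. We show that this is false in general and determine exactly when it is true. For every $1\le p<\infty$ and every reasonable crossnorm, the equivalence holds for all operators on $X_1\times\dots\times X_n$ if and only if at most one $X_j$ is infinite-dimensional. We prove an isometric replacement that is valid for all spaces and all reasonable crossnorms. Our main tool is a new dimension-free criterion for Lipschitz summability on the cone. It also disproves the polynomial version of the assertion.

## 1. Introduction

Banach spaces are real and nonzero, $n\ge2$, and $1\le p<\infty$. We write $\pi_p$ for the linear $p$-summing norm. Let $\gamma$ be a reasonable crossnorm, that is, a norm between the injective norm $\varepsilon$ and the projective norm $\pi$. Put $E_\gamma=(X_1\otimes\dots\otimes X_n,\gamma)$. The *Segre cone* $\Sigma\subset E_\gamma$ is the set of elementary tensors.

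For a bounded $n$-linear map $T:X_1\times\dots\times X_n\to Y$, let $\hat T$ be its linearization and let $f_T=\hat T|_\Sigma$. Consider, for finite families, the inequality
$$\sum_i\|\hat Tu_i-\hat Tv_i\|^p\le C^p\sup_\zeta\sum_i|\zeta(u_i)-\zeta(v_i)|^p. \tag{1}$$
We use three best constants $C\in[0,\infty]$.

* $L_p^\gamma(T)$: here $u_i,v_i\in\Sigma$, and $\zeta$ runs over the real 1-Lipschitz functions on $(\Sigma,\gamma)$. This is the Farmer–Johnson norm $\pi_p^L(f_T)$ [FJ].
* $\pi_p^{Lip,\gamma}(T)$: here $u_i,v_i\in\Sigma$, and $\zeta$ runs over the unit ball of $E_\gamma^*$. If this is finite, $T$ is a *$\gamma$-Lipschitz $p$-summing multilinear operator* [AF].
* $\sigma_p(T)$: as in the previous item, with $\gamma=\pi$ and all $v_i=0$. This is Dimant's strongly $p$-summing norm [D].

The definitions give
$$L_p^\gamma\le \pi_p^{Lip,\gamma},\qquad L_p^\gamma\le L_p^\varepsilon,\qquad \sigma_p\le\pi_p^{Lip,\gamma}. \tag{2}$$

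### Previous results

Farmer and Johnson proved that $\pi_p^L(u)=\pi_p(u)$ for every bounded linear operator $u$ [FJ, Theorem 2]. Angulo-López and Fernández-Unzueta asked whether the first two notions above coincide when $\gamma=\pi$ [AF, Question 7.1].

An affirmative answer, with $L_p^\pi=\pi_p^{Lip,\pi}$, is the main theorem of [F1, Theorem 2.1]. The same paper shows that the equivalence fails for the Hilbert crossnorm on $\ell_2\otimes\ell_2$ [F1, Example 3.2]. The analogous equality for homogeneous polynomials is stated in [F2, Theorem 4.1]. I know of no earlier correction to these two theorems. The recent counterexamples of Pellegrino and Teixeira [PT] answer different questions, about general Lipschitz maps.

### New results

The theorem of [F1] cannot be strengthened as stated, because it is false. Section 5 locates the gap in its proof. The following results replace it.

**Theorem 1.** Fix $p$ and a reasonable crossnorm $\gamma$ on $X_1\otimes\dots\otimes X_n$, for instance $\gamma=\pi$. The equivalence
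$$L_p^\gamma(T)<\infty\iff\pi_p^{Lip,\gamma}(T)<\infty$$
holds for all $Y$ and all $T$ with $\hat T$ continuous on $E_\gamma$ if and only if at most one $X_j$ is infinite-dimensional. More precisely:

(a) If $d_j=\dim X_j<\infty$ for all $j\ge2$, then
$$L_p^\gamma(T)\le\pi_p^{Lip,\gamma}(T)\le d_2\cdots d_n\,L_p^\gamma(T).$$

(b) If two of the spaces are infinite-dimensional, there is a $c_0$-valued $T$ such that $\hat T$ is continuous on $E_\varepsilon$, $L_p^\varepsilon(T)<\infty$, and $\sigma_p(T)=\infty$.

By (2), the operator in (b) is a counterexample for all reasonable crossnorms at once. In particular, [AF, Question 7.1] has a negative answer on every pair of infinite-dimensional spaces, including Hilbert spaces.

Equality of norms is restored, in full generality, by using all translates of the cone.

**Theorem 2.** For all $X_j,Y,p,\gamma$ and $T$, the number $\pi_p^{Lip,\gamma}(T)$ is the best constant in (1) when $\zeta$ runs over the 1-Lipschitz functions on $E_\gamma$ and each pair $u_i,v_i$ lies in some translate $w_i+\Sigma$, $w_i\in E_\gamma$.

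To state our main tool, let $T^{[j]}$ be the linear operator sending $x_j\in X_j$ to the $(n-1)$-linear operator $T(\cdot,\dots,x_j,\dots,\cdot)$. Put
$$\beta_p(T)=\max_j\pi_p(T^{[j]}).$$
The operators with $\beta_p(T)<\infty$ form the class usually denoted $[\Pi_p]$; see [P].

**Theorem 3.** With $C_n=50\,n\,160^n$, every $T$ satisfies $L_p^\varepsilon(T)\le C_n\beta_p(T)$.

This is sharp up to the factor $C_n$ for every tensor product of operators $T(x_1,\dots,x_n)=u_1x_1\otimes\dots\otimes u_nx_n$, with any reasonable crossnorm on the target. Indeed, $\beta_p(T)=\max_j\pi_p(u_j)\prod_{i\ne j}\|u_i\|$ in that case, and this is at most $L_p^\gamma(T)$ by (10) below.

The last theorem gives explicit and quantitative counterexamples.

**Theorem 4.** In (a) and (b), let $d_1\ge d_2\ge\dots\ge d_n$ and let $T(x_1,\dots,x_n)=x_1\otimes\dots\otimes x_n\in E_\gamma$.

(a) If $X_j=\ell_1^{d_j}$ and $\gamma=\pi$, then $\pi_p^{Lip,\pi}(T)\ge c_{n,p}\sqrt{d_2\cdots d_n}\;L_p^\pi(T)$, where $c_{n,p}>0$.

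(b) If $X_j=\ell_\infty^{d_j}$ and $\gamma=\varepsilon$, then $\pi_1^{Lip,\varepsilon}(T)\ge C_n^{-1}d_2\cdots d_n\,L_1^\varepsilon(T)$. So, as a bound valid for all $p$ and $\gamma$, Theorem 1(a) is optimal up to $C_n$.

(c) There is an $n$-linear $T:\ell_1\times\dots\times\ell_1\to\ell_1$ with $L_p^\varepsilon(T)<\infty$ and $\sigma_p(T)=\infty$ for every $p<\infty$. The polynomial $P(x)=T(x,\dots,x)$ is a counterexample to [F2, Theorem 4.1] for every $p<\infty$.

### Standard facts

We use Pietsch's domination theorem, Dvoretzky's theorem, and the Dvoretzky–Rogers theorem that $\pi_p(\mathrm{id}_X)=\infty$ when $\dim X=\infty$; see [DJT]. For Rademacher sums $S$ we use Khintchine's inequalities $\|S\|_2\le\sqrt2\|S\|_1$ and $\|S\|_q\le\sqrt q\|S\|_2$ for $q\ge2$.

By homogeneity, the sums defining $\sigma_p$ may carry nonnegative weights, so they may be expectations over finite probability spaces. Using the weights $\|\hat Tu_i\|^{q-p}$ and Hölder's inequality gives $\sigma_q\le\sigma_p$ for $p\le q$.

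## 2. Proof of Theorem 3

A norm-one elementary tensor determines its unit factors only up to signs. We therefore need Lipschitz functions that detect each factor and are invariant under these sign changes.

The first lemma uses weighted maxima, an idea taken from max-stable sketches [ST].

**Lemma 5.** Let $\mu$ be a Borel probability measure on $(B_{X^*},w^*)$, and put $s(x)=(\int|a(x)|^p\,d\mu(a))^{1/p}$. Let $a_0,a_1,\dots$ be independent with law $\mu$. Define
$$M(x)=\sup_{k\ge1}k^{-1/p}a_k(x),\qquad V(x)=\big(M(x),M(-x),a_0(x),a_0(-x)\big)\in\ell_\infty^4 .$$
Then $V$ is 1-Lipschitz, $V(0)=0$, and $V(-x)$ is obtained from $V(x)$ by the coordinate permutation $(12)(34)$. If $R>0$ and $s(x\pm y)\le R$, then
$$\big\|\min\{\|V(x)-V(y)\|_\infty,\,2R\}\big\|_{L_p}\ge s(x-y)/20 .$$

*Proof.* Only the last assertion needs proof. Let $W$ be the minimum in question. Put
$$d(a)=|a(x-y)|,\qquad b(a)=\max\{|a(x)|,|a(y)|\}=\tfrac12\big(|a(x+y)|+|a(x-y)|\big).$$
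Then $d\le2b$ and $\|b\|_{L_p(\mu)}\le R$.

If $b(a_0)\le4R$, then $W\ge\min\{d(a_0),2R\}\ge d(a_0)/4$. Hence
$$\mathbb EW^p\ge4^{-p}\int_{b\le4R}d^p\,d\mu. \tag{3}$$

For $k\ge1$, define the events
$$F_k=\{b(a_l)\le2Rl^{1/p}\text{ for all }l\ge1,\ l\ne k\},\qquad \Omega_k=F_k\cap\{b(a_k)>4Rk^{1/p}\}.$$
The $\Omega_k$ are pairwise disjoint, $F_k$ is independent of $a_k$, and
$$\mathbb P(F_k^c)\le\sum_{l\ge1}\mu\{(b/2R)^p>l\}\le\int(b/2R)^p\,d\mu\le\tfrac12 .$$

Fix an outcome in $\Omega_k$. The quantities $W,b,d$ are unchanged if we swap $x$ and $y$, or negate both. So we may assume $a_k(x)=b(a_k)$. Then
$$M(x)\ge k^{-1/p}a_k(x)>4R,\qquad M(y)\le\max\{k^{-1/p}a_k(y),2R\}.$$
Since $k^{-1/p}>4R/b(a_k)$ and $d\le2b$, it follows that
$$W\ge\min\{k^{-1/p}d(a_k),2R\}\ge R\,d(a_k)/b(a_k).$$

For $t>1$ there are at least $t/2$ positive integers smaller than $t$. Summing over $k$ therefore gives
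$$\mathbb EW^p\ge\frac12\int_{b>4R}\Big(\frac{Rd}{b}\Big)^p\,\frac12\Big(\frac b{4R}\Big)^p d\mu=\frac{4^{-p}}4\int_{b>4R}d^p\,d\mu. \tag{4}$$
By (3) and (4), $5\,\mathbb EW^p\ge4^{-p}s(x-y)^p$. ∎

The second lemma is the sorting device familiar from Almgren's embedding of unordered tuples; compare [BT].

**Lemma 6.** Let a finite group $G$ act on $\ell_\infty^m$ by coordinate permutations. There is a random $G$-invariant 1-Lipschitz function $\Phi:\ell_\infty^m\to\mathbb R$ with $\Phi(0)=0$ such that, for all $v,w$,
$$\mathbb E|\Phi(v)-\Phi(w)|\ge\frac1{4m|G|^2}\min_{g\in G}\|v-gw\|_\infty .$$

*Proof.* Choose $\lambda$ uniformly in $[-1/m,1/m]^m$. Let $\Phi_r(v)$ be the $r$-th largest of the numbers $\langle\lambda,gv\rangle$, $g\in G$. Each $\Phi_r$ is invariant, is 1-Lipschitz, and vanishes at $0$. Choosing $r$ with $\Phi_r(v)=\langle\lambda,v\rangle$ shows that
$$\sum_r|\Phi_r(v)-\Phi_r(w)|\ge\min_g|\langle\lambda,v-gw\rangle|.$$

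For any $z$, conditioning on all coordinates of $\lambda$ except one at which $|z_i|$ is maximal gives $\mathbb P(|\langle\lambda,z\rangle|<t\|z\|_\infty)\le mt$. By a union bound, with probability at least $1/2$,
$$|\langle\lambda,v-gw\rangle|\ge\frac{\|v-gw\|_\infty}{2m|G|}\quad\text{for all }g\in G.$$
Take $\Phi=\Phi_r$, with $r$ uniform in $\{1,\dots,|G|\}$ and independent of $\lambda$. ∎

From now on, $G=\{g\in\{\pm1\}^n:\prod_jg_j=1\}$. For $\mathbf x=(x_1,\dots,x_n)$, write $g\mathbf x=(g_jx_j)_j$ and $\otimes\mathbf x=x_1\otimes\dots\otimes x_n$.

**Lemma 7.** If all $x_j,y_j$ are unit vectors, then
$$\min_{g\in G}\max_j\|x_j-g_jy_j\|\le2\,\varepsilon(\otimes\mathbf x-\otimes\mathbf y).$$

*Proof.* Let $\delta=\varepsilon(\otimes\mathbf x-\otimes\mathbf y)$. We may assume $\delta<1$. Choose norm-one functionals with $x_j^*(x_j)=1$, and put $t_j=x_j^*(y_j)\in[-1,1]$. Then $\prod_jt_j\ge1-\delta>0$, so $g=(\operatorname{sgn}t_j)_j$ belongs to $G$.

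Applying all the functionals except the $j$-th gives $\|x_j-(\prod_{i\ne j}t_i)y_j\|\le\delta$. The number $\prod_{i\ne j}t_i$ has sign $g_j$ and modulus in $[1-\delta,1]$. Hence $\|x_j-g_jy_j\|\le2\delta$. ∎

*Proof of Theorem 3.* We may assume $\beta_p(T)=1$, so that $\|T\|\le1$. Pietsch's theorem gives probability measures $\mu_j$ on $B_{X_j^*}$ whose seminorms $s_j$, defined as in Lemma 5, satisfy
$$\|T\mathbf x\|\le s_j(x_j)\prod_{i\ne j}\|x_i\|\qquad(1\le j\le n). \tag{5}$$
Let $V_j,V_j'$ be copies of the random map of Lemma 5 for $\mu_j$, with all $2n$ maps independent. Put
$$U(\mathbf x)=\big(V_j(x_j),V'_j(x_j)\big)_{j\le n}\in\ell_\infty^{8n}.$$
The group $G$ acts on $\ell_\infty^{8n}$ by coordinate permutations in such a way that $U(g\mathbf x)=gU(\mathbf x)$.

**Step 1.** Let $\mathbf x,\mathbf y$ be tuples of unit vectors, and put $\Delta=\min_{g\in G}\|U(\mathbf x)-U(g\mathbf y)\|_\infty$. We claim that
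$$\|T\mathbf x-T\mathbf y\|\le40^n\|\Delta\|_{L_p}. \tag{6}$$

Choose signs $\theta_j$ such that
$$\delta_j:=s_j(x_j-\theta_jy_j)\le s_j(x_j+\theta_jy_j)=:R_j,$$
and let $R=\min_jR_j$. Since $s_j(x_j),s_j(y_j)\le R_j$, (5) gives $\|T\mathbf x-T\mathbf y\|\le2R$. So we may assume $R>0$. Define
$$A_j=\min\{\|V_j(x_j)-V_j(\theta_jy_j)\|_\infty,\,2R_j\},\qquad B_j=\min\Big\{\frac{\|V_j'(x_j)-V_j'(-\theta_jy_j)\|_\infty}{2R_j},\,1\Big\}.$$
These $2n$ variables are independent. By Lemma 5, $\|A_j\|_{L_p}\ge\delta_j/20$ and $\|B_j\|_{L_p}\ge1/40$. Moreover, $\|U(\mathbf x)-U(g\mathbf y)\|_\infty$ is at least $A_j$ if $g_j=\theta_j$, and at least $2R_jB_j$ if $g_j=-\theta_j$.

Suppose $\theta\in G$. For each $j$ we have $\Delta\ge\min\{A_j,2R_jB_j\}\ge A_jB_j$, so $\delta_j\le800\|\Delta\|_{L_p}$. Since $T\mathbf y=T(\theta\mathbf y)$, changing one variable at a time and using (5) gives
$$\|T\mathbf x-T\mathbf y\|\le\sum_j\delta_j\le800n\|\Delta\|_{L_p}\le40^n\|\Delta\|_{L_p}.$$

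Suppose $\theta\notin G$. Then every $g\in G$ has $g_j=-\theta_j$ for some $j$, so $\Delta\ge2R\prod_jB_j$. Hence $40^n\|\Delta\|_{L_p}\ge2R\ge\|T\mathbf x-T\mathbf y\|$. This proves (6).

**Step 2.** Take $\Phi$ from Lemma 6, independent of $U$. On the set $S$ of norm-one elementary tensors, define $\psi(\otimes\mathbf x)=\Phi(U(\mathbf x))$, where the $x_j$ are unit vectors. By Lemma 7, $\psi$ is well defined and 2-Lipschitz for $\varepsilon$. Also $|\psi|\le1$.

Here $4m|G|^2=8n4^n$. So (6), Lemma 6 and Jensen's inequality give
$$\|f_T(u)-f_T(v)\|\le K\|\psi(u)-\psi(v)\|_{L_p}\quad(u,v\in S),\qquad K=8n\,160^n .$$

**Step 3.** Put $\zeta(ru)=r\psi(u)$ for $r\ge0$ and $u\in S$. Let $z=ru$ and $z'=r'v$, with $u,v\in S$ and $0\le r\le r'$. Then $r'-r\le\varepsilon(z-z')$ and $r\,\varepsilon(u-v)\le2\,\varepsilon(z-z')$. Therefore
$$|\zeta(z)-\zeta(z')|\le2r\,\varepsilon(u-v)+(r'-r)\le5\,\varepsilon(z-z').$$
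Furthermore,
$$\begin{aligned}\|f_T(z)-f_T(z')\|&\le Kr\|\psi(u)-\psi(v)\|_{L_p}+(r'-r)\\&\le K\|\zeta(z)-\zeta(z')\|_{L_p}+(K+1)\,|\varepsilon(z)-\varepsilon(z')| .\end{aligned}$$
The norm $\varepsilon$ and every realization of $\zeta/5$ are 1-Lipschitz on $(\Sigma,\varepsilon)$. Taking the $\ell_p$-norm over a finite family of pairs and using Minkowski's inequality, we obtain $L_p^\varepsilon(T)\le6K+1\le C_n$. ∎

## 3. Proof of Theorem 4

A *sign vector* is a random vector whose coordinates are independent uniform signs.

**(a)** For a sign vector $\xi$ in $\mathbb R^d$ we have $\|x\|_1\le\sqrt{2d}\,\mathbb E|\langle\xi,x\rangle|$. Thus $\pi_1(\mathrm{id}_{\ell_1^d})\le\sqrt{2d}$. By Theorem 3,
$$\beta_p(T)\le\beta_1(T)\le\sqrt{2d_1},\qquad L_p^\pi(T)\le C_n\sqrt{2d_1}. \tag{7}$$

Let $\xi^j$ be independent sign vectors in $\ell_1^{d_j}$. Then $\|T(\xi^1,\dots,\xi^n)\|=d_1\cdots d_n$. Let $\varphi$ be an $n$-linear form of norm at most one, and let $q$ be an even integer in $[p,2p]$. The coefficients of $\varphi$ lie in $[-1,1]$, and every monomial in the signs has expectation $0$ or $1$. Expanding the $q$-th power gives
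$$\mathbb E\,\varphi(\xi^1,\dots,\xi^n)^q\le\prod_j\mathbb E\Big(\sum_i\xi_i^j\Big)^q\le\prod_j(qd_j)^{q/2}.$$
Hence
$$\sigma_p(T)\ge(2p)^{-n/2}\sqrt{d_1\cdots d_n}. \tag{8}$$
Now (a) follows from (2), (7) and (8).

**(b)** Here $E_\varepsilon=\ell_\infty^{d_1\cdots d_n}$, whose basis vectors are elementary tensors. Testing on them gives $\pi_1^{Lip,\varepsilon}(T)\ge d_1\cdots d_n$. On the other hand $\beta_1(T)\le d_1$, and Theorem 3 applies.

**(c)** Let $T_N$ be the operator in (a) with all $d_j=N$. It takes values in $\ell_1^{N^n}$. Using disjoint blocks of coordinates in the domain and in the range, put
$$T=\bigoplus_{k\ge1}k^{-2}2^{-k/2}\,T_{2^k}.$$
By (7), $\beta_1(T)<\infty$. So $L_p^\varepsilon(T)<\infty$ for every $p$. By (8),
$$\sigma_p(T)\ge\sup_k\,(2p)^{-n/2}k^{-2}2^{k(n-1)/2}=\infty .$$

The Veronese cone of [F2] is the subset $\{x\otimes\dots\otimes x\}$ of $\Sigma$ with the symmetric projective metric, which dominates $\varepsilon$. The map induced on it by $P$ is a restriction of $f_T$, so it is Lipschitz $p$-summing for every $p$. Theorem 4.1 of [F2] would then give a finite $C$ with
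$$\sum_i\|P(x_i)\|^p\le C^p\sup_Q\sum_i|Q(x_i)|^p,$$
where $Q$ runs over the scalar $n$-homogeneous polynomials of norm at most one.

By polarization, the symmetric form of such a $Q$ has norm at most $e^n$. For a sign vector $\xi$ on the block of size $N=2^k$, the expansion used in (a) gives
$$\|Q(\xi)\|_{L_p}\le e^n\Big\|\sum_i\xi_i\Big\|_{L_{nq}}^n\le e^n(2npN)^{n/2}.$$
But $\|P(\xi)\|=k^{-2}N^{n-1/2}$. Since $n\ge2$, no finite $C$ exists. ∎

## 4. Proof of Theorem 1(b)

For a bilinear map $T:X\times Z\to Y$, put
$$\nu_p(T)=\max\{\beta_p(T),\ \|\hat T:X\otimes_\varepsilon Z\to Y\|\}.$$
We show that $\sigma_p$ is not bounded by a multiple of $\nu_p$ when $X$ and $Z$ are infinite-dimensional. Euclidean spaces are handled by a dyadic construction. The general case is then reduced to them.

### 4.1. Euclidean spaces

**Proposition 8.** For each integer $h\ge1$ there are a finite-dimensional Hilbert space $H$ and a bilinear map $\Gamma_h$ from $H\times H$ to a finite-dimensional normed space such that, for every $p$ and with $q=\max\{p,2\}$,
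$$\nu_p(\Gamma_h)\le\sqrt2,\qquad\sigma_p(\Gamma_h)\ge\frac{h^{1/q}}{3q}.$$

*Proof.* Put $m=2^h$, $\Lambda=m^2$ and $N_k=\Lambda^{2k}$. Let $H$ be the orthogonal sum of the spaces $H_k=\ell_2^{N_k}$, $1\le k\le m$. Let $D$ be the diagonal operator equal to $(mN_k)^{-1/2}$ on $H_k$. For a sign vector $\xi$ in $H$ we have $\|D\xi\|=1$ and $\|Dx\|\le\sqrt2\,\mathbb E|\langle D\xi,x\rangle|$. Hence $\pi_p(D)\le\pi_1(D)\le\sqrt2$.

For $1\le j\le h$, let $\mathcal D_j$ be the partition of $\{1,\dots,m\}$ into consecutive intervals of length $2^j$. Write $Q^-$ and $Q^+$ for the left and right halves of such an interval $Q$. Write $x_I$ for the component of $x$ in $\bigoplus_{k\in I}H_k$. Define
$$\Gamma_h(x,y)=\Big(\big(Dx_{Q^+}\otimes y_{Q^-}\big)_{Q\in\mathcal D_j}\Big)_{j\le h}\in\Big(\bigoplus_{j\le h}\ell_1(\mathcal D_j;H\otimes_\varepsilon H)\Big)_{\ell_\infty}.$$
Thus
$$\|\Gamma_h(x,y)\|=\max_{j\le h}\sum_{Q\in\mathcal D_j}\|Dx_{Q^+}\|\,\|y_{Q^-}\| .$$

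*Upper bound.* The entries of $D$ decrease with $k$, so $\|Dx_{Q^+}\|\|y_{Q^-}\|\le\|x_{Q^+}\|\|Dy_{Q^-}\|$. The Cauchy–Schwarz inequality now gives
$$\|\Gamma_h(x,y)\|\le\min\{\|Dx\|\|y\|,\ \|x\|\|Dy\|\}.$$
Hence $\beta_p(\Gamma_h)\le\sqrt2$. The norm of $\hat\Gamma_h$ on $H\otimes_\varepsilon H$ is at most $m\|D\|\le1$.

*Lower bound.* Let $\xi_k,\eta_k$ be independent sign vectors in $H_k$. For a fixed $j$, list $\mathcal D_j$ from left to right as $Q_1,Q_2,\dots$, and put
$$x^j=\sum_a\Lambda^{-a/2}\sum_{k\in Q_a^+}\xi_k,\qquad y^j=\sum_b\Lambda^{b/2}\sum_{l\in Q_b^-}N_l^{-1/2}\eta_l .$$
Each of the $m2^{-j}$ intervals of $\mathcal D_j$ contributes $2^{j-1}/\sqrt m$ to the $j$-th sum above. So
$$\|\Gamma_h(x^j,y^j)\|\ge\sqrt m/2 .$$

Let $\varphi$ be a bilinear form on $H\times H$ of norm at most one. Put $w_{kl}=N_l^{-1}\|\varphi|_{H_k\times H_l}\|_{HS}^2$, where $HS$ denotes the Hilbert–Schmidt norm. The rows and columns of the matrix of $\varphi$ have Euclidean norm at most one. Therefore
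$$\sum_kw_{kl}\le1,\qquad w_{kl}\le N_k/N_l .$$
By orthogonality,
$$\mathbb E\,\varphi(x^j,y^j)^2=\sum_{a,b}\ \sum_{k\in Q_a^+,\ l\in Q_b^-}\Lambda^{b-a}w_{kl}.$$

If $b<a$, a summand is at most $1/\Lambda$. If $b>a$, then $l-k\ge b-a$, so a summand is at most $\Lambda^{b-a}\Lambda^{-2(b-a)}\le1/\Lambda$. There are at most $m^2=\Lambda$ summands. So those with $a\ne b$ contribute at most $1$ for each $j$.

A pair $(k,l)$ occurs with $a=b$ for at most one $j$, because $Q_a$ must then be the smallest dyadic interval containing both $k$ and $l$. These summands therefore contribute at most $\sum_{k,l}w_{kl}\le m$ over all $j$ together. Consequently
$$\sum_{j\le h}\mathbb E\,\varphi(x^j,y^j)^2\le m+h\le2m .$$

Khintchine's inequality in each of the two sets of signs, together with Minkowski's inequality, gives $\|\varphi(x^j,y^j)\|_{L_q}\le q\|\varphi(x^j,y^j)\|_{L_2}$. Since $q\ge2$, we get
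$$\sum_j\mathbb E|\varphi(x^j,y^j)|^q\le q^q(2m)^{q/2},\qquad\text{while}\qquad\sum_j\mathbb E\|\Gamma_h(x^j,y^j)\|^q\ge h(\sqrt m/2)^q .$$
Thus $\sigma_p(\Gamma_h)\ge\sigma_q(\Gamma_h)\ge h^{1/q}/(2\sqrt2\,q)$. ∎

### 4.2. Arbitrary spaces

**Proposition 9.** Let $X$ and $Z$ be infinite-dimensional. There is no finite $K$ such that $\sigma_p(T)\le K\nu_p(T)$ for all bounded bilinear maps $T$ from $X\times Z$ to finite-dimensional spaces.

*Proof.* Suppose such a $K$ exists. We show that $X$ and $Z$ then contain uniformly complemented Euclidean subspaces of every dimension, and we transfer Proposition 8 to them.

Call a finite family $(x_i)$ *admissible* if $\sum_i|x^*(x_i)|^p\le1$ whenever $\|x^*\|\le1$. Put
$$r_X(N)=\sup\Big\{\Big(\sum_{i\le N}\|x_i\|^p\Big)^{1/p}:(x_i)_{i\le N}\text{ admissible in }X\Big\}.$$
Then $1\le r_X(N)\le N^{1/p}$, and $r_X(N)\to\infty$ by the Dvoretzky–Rogers theorem.

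**Step 1: a tensor test.** Every linear contraction $u=(u_i):X\to\ell_\infty^N$ satisfies $\pi_p(u)\le r_X(N)$. To see this, let $(y_t)$ be admissible. Partition its indices into sets $I_1,\dots,I_N$ such that $\|uy_t\|=|u_i(y_t)|$ for $t\in I_i$. Choose $(c_t)_{t\in I_i}$ in the unit ball of $\ell_{p'}$, where $1/p+1/p'=1$, so that $x_i=\sum_{t\in I_i}c_ty_t$ satisfies
$$u_i(x_i)=\Big(\sum_{t\in I_i}|u_i(y_t)|^p\Big)^{1/p}.$$
By Hölder's inequality, $(x_i)$ is admissible. Hence $\sum_t\|uy_t\|^p\le\sum_i\|x_i\|^p\le r_X(N)^p$.

Now take any $(x_i)_{i\le N}$ in $X$ and $(z_j)_{j\le N'}$ in $Z$. Let $u_i,v_j$ be norm-one functionals norming these vectors, and put $T(x,z)=(u_i(x)v_j(z))_{i,j}\in\ell_\infty^{NN'}$. By the previous paragraph, $\nu_p(T)\le\max\{r_X(N),r_Z(N')\}$. Testing $\sigma_p(T)$ on all pairs $(x_i,z_j)$ gives
$$\Big(\sum_{i,j}\|x_i\|^p\|z_j\|^p\Big)^{1/p}\le K\max\{r_X(N),r_Z(N')\}\sup_{\|\varphi\|\le1}\Big(\sum_{i,j}|\varphi(x_i,z_j)|^p\Big)^{1/p}, \tag{9}$$
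where $\varphi$ runs over bilinear forms on $X\times Z$.

**Step 2: if $p<2$, then $r_X(N),r_Z(N)\le K\sqrt{2N}$.** Let both families be admissible, let $\|\varphi\|\le1$, and let $\xi$ be a sign vector. Admissibility gives $\|\sum_i\xi_ix_i\|\le N^{1-1/p}$. By the inequalities of Hölder and Khintchine,
$$\begin{aligned}\sum_{i,j}|\varphi(x_i,z_j)|^p&\le N^{1-p/2}\sum_j\Big(\sum_i\varphi(x_i,z_j)^2\Big)^{p/2}\\&\le2^{p/2}N^{1-p/2}\,\mathbb E\sum_j\Big|\varphi\Big(\sum_i\xi_ix_i,z_j\Big)\Big|^p\\&\le2^{p/2}N^{1-p/2}\,\mathbb E\Big\|\sum_i\xi_ix_i\Big\|^p\le(2N)^{p/2}.\end{aligned}$$
Taking suprema over admissible families in (9) gives $\min\{r_X(N),r_Z(N')\}\le K\sqrt{2N}$. Letting $N'\to\infty$ proves the bound for $X$. The bound for $Z$ follows by symmetry.

**Step 3: complemented Euclidean subspaces.** By Dvoretzky's theorem, for each $N$ there are linear contractions $J:\ell_2^N\to X$ and $J':\ell_2^N\to Z$ with $\|Je_i\|,\|J'e_i\|\ge1/2$ for all $i$. If $\|\varphi\|\le1$, the matrix $A_\varphi=(\varphi(Je_i,J'e_j))_{i,j}$ has operator norm at most one. Let $\Theta=\sup_{\|\varphi\|\le1}\|A_\varphi\|_{HS}$. Apply (9) to the families $(Je_i)$ and $(J'e_j)$.

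* If $p\ge2$, the entries of $A_\varphi$ lie in $[-1,1]$, so $\frac14N^{2/p}\le KN^{1/p}\,\Theta^{2/p}$.
* If $p<2$, Step 2 and Hölder's inequality give $\frac14N^{2/p}\le K^2\sqrt{2N}\,N^{2/p-1}\,\Theta$.

In both cases there is $c>0$, depending only on $K$ and $p$, such that $\|A_\varphi\|_{HS}^2\ge2c^2N$ for some $\varphi$ with $\|\varphi\|\le1$. All singular values of this $A_\varphi$ are at most one. So at least $c^2N$ of them are at least $c$.

Define a contraction $S:X\to\ell_2^N$ by $\langle Sx,b\rangle=\varphi(x,J'b)$. The matrix of $SJ$ is the transpose of $A_\varphi$. Let $H$ be a Hilbert space with $\dim H\le c^2N$. The singular value decomposition gives an isometric embedding $I:H\to\ell_2^N$ and an operator $W:\ell_2^N\to H$ with $\|W\|\le1/c$ and $WSJI=\mathrm{id}_H$.

Thus $P=WS:X\to H$ has norm at most $1/c$ and has the contractive right inverse $JI$. Symmetrically, there is $P':Z\to H$ of norm at most $1/c$ with a contractive right inverse. Since $N$ is arbitrary, such operators exist for every finite-dimensional $H$.

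**Step 4.** Take $H$ and $\Gamma_h$ from Proposition 8, and put $T(x,z)=\Gamma_h(Px,P'z)$. Then $\nu_p(T)\le\sqrt2/c^2$. Composing $T$ with the two contractive right inverses recovers $\Gamma_h$, so $\sigma_p(T)\ge\sigma_p(\Gamma_h)$. For large $h$ this contradicts the choice of $K$. ∎

*Proof of Theorem 1(b).* Suppose $X_1$ and $X_2$ are infinite-dimensional. Every finite-dimensional space embeds in some $\ell_\infty^m$ with distortion at most $2$. So Proposition 9 gives bilinear maps $T_k:X_1\times X_2\to\ell_\infty^{m_k}$ with $\nu_p(T_k)\le1$ and $\sigma_p(T_k)\ge4^k$. Fix norm-one functionals $x_j^*\in X_j^*$ for $j\ge3$, and define
$$T(x_1,\dots,x_n)=\Big(\prod_{j\ge3}x_j^*(x_j)\Big)\big(2^{-k}T_k(x_1,x_2)\big)_{k\ge1}\in\Big(\bigoplus_k\ell_\infty^{m_k}\Big)_{c_0}=c_0 .$$
Then $\hat T$ has norm at most one on $E_\varepsilon$. We have $\pi_p(T^{[j]})\le1$ for $j=1,2$ by the triangle inequality. The same holds for $j\ge3$, because $T^{[j]}$ is then a rank-one contraction. Theorem 3 gives $L_p^\varepsilon(T)\le C_n$.

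Fixing the last $n-2$ variables and projecting onto the $k$-th block gives $\sigma_p(T)\ge2^k$ for every $k$. ∎

## 5. The positive statements, and the gap in the earlier proof

*Proof of Theorem 1(a).* Fix unit vectors $e_i\in X_i$ for $i\ne j$. The map $x\mapsto e_1\otimes\dots\otimes x\otimes\dots\otimes e_n$ embeds $X_j$ isometrically in $(\Sigma,\gamma)$. The Farmer–Johnson theorem for linear operators therefore gives
$$\pi_p\big(T(e_1,\dots,e_{j-1},\,\cdot\,,e_{j+1},\dots,e_n)\big)\le L_p^\gamma(T). \tag{10}$$

For $j\ge2$, choose an Auerbach basis $(e_{j,k})_k$ of $X_j$, with coordinate functionals $(e_{j,k}^*)_k$. All these vectors and functionals have norm one, and
$$\hat T=\sum_{k_2,\dots,k_n}T(\,\cdot\,,e_{2,k_2},\dots,e_{n,k_n})\circ\big(\mathrm{id}_{X_1}\otimes e^*_{2,k_2}\otimes\dots\otimes e^*_{n,k_n}\big).$$
In each term, the right-hand factor is a contraction from $E_\gamma$ to $X_1$. By (10),
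$$\pi_p^{Lip,\gamma}(T)\le\pi_p(\hat T:E_\gamma\to Y)\le d_2\cdots d_n\,L_p^\gamma(T).$$
The other inequality is in (2). Together with Section 4, this proves Theorem 1. ∎

*Proof of Theorem 2.* We use an averaged form of the differentiation idea of [FJ]. Let $C$ be the best constant described in the theorem. Linear functionals of norm at most one are 1-Lipschitz, and their increments, like those of $\hat T$, are translation invariant. Hence $C\le\pi_p^{Lip,\gamma}(T)$.

Conversely, assume $C<\infty$. Let $z_1,\dots,z_k\in\Sigma-\Sigma$ be nonzero, let $F\subset E_\gamma$ be their span, and put $r=\max_i\gamma(z_i)$. Let $B_R$ be the ball of radius $R$ about $0$ in $F$, and let $|B_R|$ be its Lebesgue measure.

Each pair $(w+z_i,w)$ lies in a translate of $\Sigma$. Apply (1) to these pairs, with $w$ running over the points of a fine lattice in $B_R$. The functions $w\mapsto|\zeta(w+z_i)-\zeta(w)|^p$ are bounded and Lipschitz, uniformly in $\zeta$. So their Riemann sums converge uniformly in $\zeta$, and
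$$|B_R|\sum_i\|\hat Tz_i\|^p\le C^p\sup_\zeta\sum_i\int_{B_R}|\zeta(w+z_i)-\zeta(w)|^p\,dw .$$
By mollification, it suffices to bound the right side for smooth 1-Lipschitz functions $\zeta$ on $F$. For these, Jensen's inequality and the Hahn–Banach theorem give
$$\begin{aligned}\sum_i\int_{B_R}|\zeta(w+z_i)-\zeta(w)|^p\,dw&\le\sum_i\int_0^1\!\!\int_{B_R}|D\zeta(w+tz_i)z_i|^p\,dw\,dt\\&\le\int_{B_{R+r}}\sum_i|D\zeta(w)z_i|^p\,dw\\&\le|B_{R+r}|\sup_{\|\varphi\|_{E_\gamma^*}\le1}\sum_i|\varphi(z_i)|^p .\end{aligned}$$
Since $|B_{R+r}|/|B_R|\to1$ as $R\to\infty$, we conclude that $\pi_p^{Lip,\gamma}(T)\le C$. ∎

**The gap in [F1].** We use the notation of that paper. The proof takes a Pietsch measure $\mu_1$ for $f_T$ and the evaluation map $\alpha(w)=[\delta_w]\in L_\infty(\mu_1)$. It selects a point $w_0$ of the ambient tensor space at which $\alpha$ is differentiable. It then uses the shift $\phi(\zeta)=\zeta(\cdot+w_0)-\zeta(w_0)$ to pass to a measure $\mu_2$ and the map $\alpha_2(w)=[\delta_{w+w_0}-\delta_{w_0}]\in L_\infty(\mu_2)$.

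The domination inequality for $\alpha_2$ comes from the relation $\phi_*\mu_2=\mu_1$. Since $\alpha_2(w)=\alpha(w)\circ\phi$, this relation makes $\alpha_2$ an isometric copy of $\alpha$ itself. The proof instead treats it as a copy of $\alpha(\cdot+w_0)-\alpha(w_0)$. Differentiability of $\alpha_2$ at $0$ thus amounts to differentiability of $\alpha$ at the vertex of the cone, which an almost-everywhere theorem does not provide. The same step occurs in [F2]. The inequality $L_p^\pi\le\pi_p^{Lip,\pi}$, Theorem 2.3 and Example 3.2 of [F1] do not depend on it.

**What is not settled here.** For $\gamma=\pi$ alone, we have only placed the optimal constant in Theorem 1(a) between $c_{n,p}\sqrt{d_2\cdots d_n}$ and $d_2\cdots d_n$. We also do not know whether a uniform bound on the left side of (10) implies $L_p^\gamma(T)<\infty$.
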